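# The online Ramsey threshold exponent of every graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** The edges of $K_n$ arrive in random order, and each must be given one of $r$ colours immediately. How long can a monochromatic copy of a fixed graph $F$ be avoided? We prove that for every $F$ and $r$ the answer is $n^{2-1/m^*+o(1)}$, where $m^*$ is the online Ramsey density of Belfrage, Mütze and Spöhel. This answers their question affirmatively up to the $o(1)$ term, which we remove whenever $m^*$ is rational. We also show that $m^*$ is computable. For every $F$ containing a cycle, the online threshold is polynomially smaller than the offline one.

## 1. Introduction

Fix an integer $r\ge2$ and a graph $F$ with at least one edge and no isolated vertices. In the *online $F$-avoidance game*, the edges of $K_n$ arrive in uniformly random order. Painter gives each one of $r$ colours on arrival, and loses when a monochromatic $F$ appears.

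The game has a threshold $N_0=N_0(F,r,n)$ [8]. If $N\ll N_0$, some strategy asymptotically almost surely (a.a.s.) survives $N$ steps. If $N\gg N_0$, every strategy a.a.s. fails. Write
$$m(G)=\max_{H\subseteq G}\frac{e(H)}{v(H)},\qquad m_2(G)=\max_{H\subseteq G,\ v(H)\ge3}\frac{e(H)-1}{v(H)-2}.$$

### Previous results

Friedgut, Kohayakawa, Rödl, Ruciński and Tetali [5] introduced the game and proved $N_0(K_3,2,n)=n^{4/3}$. For $F$ containing a cycle, Marciniszyn, Spöhel and Steger [8] proved
$$N_0\ge n^{2-1/\bar m(F,r)},\tag{1}$$
where
$$\bar m(F,1)=m(F),\qquad \bar m(F,j)=\max_{H\subseteq F,\ e(H)\ge1}\frac{e(H)}{v(H)-2+1/\bar m(F,j-1)}.$$
In [9] they showed that (1) is tight for $r=2$ if
$$m_2(F-e)\le\bar m(F,2)\quad\text{for some edge } e,\tag{2}$$
and conjectured a similar result for more colours. Noever [11] proved it for all $r$ when $F$ is also 2-balanced, which covers cliques and cycles.

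In general (1) is not tight. For two triangles joined by an edge and $r=2$, the bounds given in [3] are $n^{60/43}\le N_0\le n^{86/61}$. Alon, Morris and Samotij [1] describe the problem for general $F$ and $r$ as elusive.

Belfrage, Mütze and Spöhel [3] considered a deterministic game with *density restriction $d$*. An adversary, Builder, chooses the edges, but must keep $m(G)\le d$ for the board $G$. Builder *wins* if he can force a monochromatic $F$ on some finite vertex set. Otherwise Painter wins. The *online Ramsey density* $m^*=m^*(F,r)$ is the infimum of those $d$ for which Builder wins.

**Theorem A** ([3, Theorem 4]). *If Builder wins with density restriction $d$ and $N\gg n^{2-1/d}$, then every strategy in the random game a.a.s. fails within $N$ steps.*

They asked whether $N_0=n^{2-1/m^*}$ for all $F$ and $r$ [3, Question 11]. They proved this for forests, and for cycles with two colours. Mütze, Rast and Spöhel [10] proved the analogue for vertex colourings and left the edge case open.

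### New results

**Theorem 1.** *For every $F$ and $r$,*
$$N_0(F,r,n)=n^{2-1/m^*(F,r)+o(1)}.$$
*In fact, Painter a.a.s. survives $N$ steps whenever $N\ll n^{2-1/m^*}/\log n$.*

To my knowledge, even the convergence of $\log N_0/\log n$ was not known in general.

**Theorem 2.** *If $m^*(F,r)$ is rational, then the infimum defining it is attained, and $N_0=n^{2-1/m^*}$.*

**Theorem 3.** *There is an algorithm that, given $F$, $r$ and a rational $d>0$, decides who wins with density restriction $d$. Hence the threshold exponent can be computed to any precision.*

**Theorem 4.** *Let $F$ contain a cycle and let $r\ge2$.*

*(a) Builder can force a monochromatic $F$ while keeping $m_2(G)\le m_2(F)$. Consequently $m^*(F,r)<m_2(F)$.*

*(b) If (2) holds, then $m^*(F,r)=\bar m(F,r)$ and $N_0=n^{2-1/\bar m(F,r)}$.*

Part (a) separates the online threshold polynomially from the offline threshold $n^{2-1/m_2(F)}$ of Rödl and Ruciński [12]. Such a separation was known for triangles [2] and in the cases solved in [9, 11]. Part (b) removes the balancedness assumption from Noever's theorem, and uses neither regularity nor containers.

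I do not prove that $m^*$ is always rational. By Theorem 2, that would complete the answer to the question of [3] in its exact form.

### The idea

The random graph obeys a density restriction only on small subgraphs, whereas a strategy for the deterministic game may use the whole board. We therefore need to make Painter's strategy local. We partition the edges of any graph into *blocks*, and show that a *minimal* family of winning positions is closed under gluing blocks together. Painter then needs to look only at the block of the new edge.

The calculus of closed subgraphs goes back to Shelah and Spencer [13] and Hrushovski [6]. The induction in Theorem 8 is modelled on the induction over quantifier prefixes in the survival game of Kierstead and Konjevod [7]. That game was recently applied to degeneracy restrictions in [4].

## 2. Closed subgraphs and blocks

All graphs are finite. Subgraphs need not be induced and may be empty. The graph $G-e$ has the same vertices as $G$. Fix $\theta>0$ and put
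$$\mu(G)=v(G)-\theta e(G).$$
Then $\mu(A\cup B)+\mu(A\cap B)=\mu(A)+\mu(B)$.

Also fix one of the intervals $I=[0,\infty)$, $(0,\infty)$ or $[2-\theta,\infty)$. A graph is *legal* if $\mu(H)\in I$ for every subgraph $H$ with an edge. The three choices express $m\le1/\theta$, $m<1/\theta$ and $m_2\le1/\theta$, respectively. In the *legal game*, Builder must keep the board legal.

A subgraph $A\subseteq G$ is *closed*, written $A\le G$, if
$$\mu(H\cap A)\le\mu(H)\quad\text{for all }H\subseteq G.$$
This relation is transitive, and closed subgraphs are induced. If $A\le G$ and $H\subseteq G$, then $A\cap H\le H$.

**Lemma 5.** *If $X\cap Y\le X$, then $Y\le X\cup Y$. If $X$ and $Y$ are also legal, then so is $X\cup Y$.*

*Proof.* For $H\subseteq X\cup Y$,
$$\mu(H)=\mu(H\cap Y)+\mu(H\cap X)-\mu(H\cap X\cap Y)\ge\mu(H\cap Y).$$
This proves the first claim, and shows that $\mu(H)\in I$ if $H$ has an edge in $Y$. If all edges of $H$ lie in $X$, use $\mu(H)\ge\mu(H\cap X)$ instead. ∎

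A graph $A$ is *rigid* if it has an edge and $\mu(A)<\mu(B)$ for every proper subgraph $B$ with an edge. A rigid graph has no isolated vertices and satisfies $\mu(A)\le2-\theta$. Hence $\mu(A)<\mu(B)$ for every proper subgraph $B$ with at least two vertices. The *blocks* of a graph are its maximal rigid subgraphs.

**Lemma 6.**

*(a) Two rigid graphs with at least two common vertices have a rigid union.*

*(b) If $G$ has an edge, then some block minimises $\mu$ among the subgraphs of $G$ with an edge. Such a block is closed.*

*Proof.* (a) If $A$ is rigid and shares at least two vertices with $H$, then
$$\mu(H\cup A)-\mu(H)=\mu(A)-\mu(H\cap A)\le0,$$
with equality only if $A\subseteq H$. Let $A_1,A_2$ be the two graphs, and let $B\subsetneq A_1\cup A_2$ have an edge, say in $A_1$. Then $\mu(B)\ge\mu(B\cup A_1)\ge\mu(A_1\cup A_2)$, and at least one inequality is strict.

(b) An inclusion-minimal minimiser is rigid. It is a block, because a larger rigid graph would have smaller $\mu$. Any minimiser $Y$ is closed, because $\mu(H)-\mu(H\cap Y)=\mu(H\cup Y)-\mu(Y)\ge0$. ∎

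A single edge is rigid. So the blocks partition the edge set, and two blocks share at most one vertex. We will use three consequences.

* **(B1)** A union of some blocks of $G$ has exactly those graphs as its blocks.
* **(B2)** Let $A$ be the block of $G+e$ containing $e$. The blocks of $G$ are the blocks of $A-e$ together with the blocks of $G+e$ other than $A$. Indeed, every block of $G$ lies inside a block of $G+e$.
* **(B3)** A graph with at least two blocks has a block $Y$ such that, if $X$ is the union of the others, then $X\cap Y$ is edgeless and closed in $X$. This follows from Lemma 6(b).

## 3. Winning strategies can be made local

Throughout this section, assume that Painter wins the legal game.

Fix $n$. A *labelled* graph has a label from $[n]$ on each vertex, and labels may repeat. A *system* is a class $\mathcal C$ of labelled, legal, $r$-edge-coloured graphs without a monochromatic $F$. It must be closed under isomorphisms preserving labels and colours, and satisfy:

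* **(C1)** Every edgeless graph is in $\mathcal C$.
* **(C2)** If $A\le G\in\mathcal C$, then $A\in\mathcal C$.
* **(C3)** If $G\in\mathcal C$, $e$ is a non-edge on $V(G)$, and $G+e$ is legal, then some colour of $e$ puts $G+e$ in $\mathcal C$.

A system exists. Take all legal positions $G$ from which Painter can avoid a monochromatic $F$ for the rest of the game on $V(G)$. Properties (C1) and (C3) are immediate. For (C2), let $A'\supseteq A$ be legal with $V(A')=V(A)$. Then $G\cap A'=A\le G$, so $G\cup A'$ is legal by Lemma 5. Painter can therefore play from $A$ by pretending that the position is $G$.

The intersection of a chain of systems is a system. Indeed, if each colour in (C3) failed in some member of the chain, all $r$ colours would fail in the smallest of these members. By Zorn's lemma there is an inclusion-minimal system. **From now on, $\mathcal C$ is minimal.**

**Lemma 7.** *Let $T$ be an isomorphism-invariant operation on labelled legal coloured graphs such that:*

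1. *$T(G)$ is legal and $G\le T(G)$;*
2. *$A\le G$ implies $T(A)\le T(G)$;*
3. *$T(G+e)=T(G)+e$ for every coloured edge $e$ legally added on $V(G)$.*

*If $T(E)\in\mathcal C$ for every edgeless $E$, then $T(G)\in\mathcal C$ for every $G\in\mathcal C$.*

*Proof.* The class $\mathcal C'=\{G\in\mathcal C:T(G)\in\mathcal C\}$ satisfies (C1) and (C2). Suppose $G\in\mathcal C'$ and $G+e$ is legal. Then $T(G)+e=T(G+e)$ is legal, so some colour of $e$ puts it in $\mathcal C$. Its closed subgraph $G+e$ then lies in $\mathcal C$, and hence in $\mathcal C'$. So $\mathcal C'$ is a system, and $\mathcal C'=\mathcal C$ by minimality. ∎

In particular, $\mathcal C$ is closed under adding isolated vertices. The next theorem is the main step.

**Theorem 8 (gluing).** *Let $X,Y\in\mathcal C$. Suppose $X\cap Y$ is edgeless, is closed in $X$, and has distinct labels. Then $X\cup Y\in\mathcal C$.*

*Proof.* Call the vertices $x_1,\dots,x_k$ of $X\cap Y$ the *roots* of $X$. Let $V_i(G)$ be the set of vertices of $G$ with the same label as $x_i$. For $S\subseteq[k]$ define
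$$T_S(G)=G\cup\bigcup_u X_u,\qquad u\in\prod_{i\in S}V_i(G),$$
where $X_u$ is a copy of $X$ placed as follows.

* For $i\in S$, its $i$th root is $u_i$.
* For $i\notin S$, its $i$th root is a new vertex determined by $i$ and $(u_j:j\in S,\ j<i)$. Different data give different vertices.
* Its non-root vertices are new and lie in no other copy.

One can think of $S$ as the set of universal quantifiers in a prefix of length $k$.

For any set $D$ of indices,
$$G\cup\bigcup_{u\in D}X_u\le T_S(G).\tag{3}$$
To see this, add the missing roots as isolated vertices and then add the missing copies one at a time, applying Lemma 5 at each step. Taking $D=\emptyset$ in this argument gives condition 1 of Lemma 7. If $A\le G$, then $G\cap T_S(A)=A$, so Lemma 5 and (3) give
$$T_S(A)\le G\cup T_S(A)\le T_S(G).$$
This is condition 2. Condition 3 is clear.

We prove that $T_S$ preserves $\mathcal C$, by induction on $\sum_{i\in S}2^{i-1}$. By Lemma 7 it suffices to consider edgeless graphs $E$. For $S=\emptyset$, the graph $T_S(E)$ is $X$ with isolated vertices added, so it is in $\mathcal C$.

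Now let $S'\ne\emptyset$. Put
$$i=\min S',\qquad P=S'\setminus\{i\},\qquad S=[i-1]\cup P.$$
By induction, $T_S$ preserves $\mathcal C$. If $V_j(E)$ is empty for some $j\in S'$, then $T_{S'}(E)=E$ and we are done.

Otherwise, all copies of $X$ in $T_{S'}(E)$ have the same first $i-1$ roots $a_1,\dots,a_{i-1}$. Let $E_0$ be the edgeless graph on these vertices together with $V(E)\setminus V_i(E)$. For $v\in V_i(E)$, let $Z_v$ be the union of the copies whose $i$th root is $v$. Then
$$T_{S'}(E)=E_0\cup\bigcup_{v\in V_i(E)}Z_v,$$
and the graphs $Z_v$ are pairwise disjoint outside $E_0$.

Starting from $E_0\in\mathcal C$, we add the $Z_v$ one at a time. Let $G\in\mathcal C$ be the graph built so far. In $T_S(G)\in\mathcal C$, keep only $G$ and the copies indexed by
$$(a_1,\dots,a_{i-1},u),\qquad u\in\prod_{j\in P}V_j(E).$$
These copies share one new $i$th root. For $j>i$, their $j$th roots depend on $u$ exactly as in $Z_v$. Their union is therefore a fresh copy of $Z_v$, attached to $E_0$ in the required way. The graph we have kept is in $\mathcal C$ by (3) and (C2). Repeating this gives $T_{S'}(E)\in\mathcal C$, which completes the induction.

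Finally, $X\cup Y\le T_{[k]}(Y)\in\mathcal C$ by (3), so $X\cup Y\in\mathcal C$. ∎

We regard a graph on a subset of $[n]$ as labelled by the identity.

**Corollary 9.** *A coloured graph on a subset of $[n]$ belongs to $\mathcal C$ if all its blocks do.*

*Proof.* Induct on the number of blocks using (B1), (B3) and Theorem 8. Then add the isolated vertices. ∎

An *ordered* graph is a graph with a linear order on its vertices.

**Theorem 10 (locality).** *If Painter wins the legal game, there is a set $\mathcal S$ of isomorphism types of ordered coloured rigid graphs with the following properties. Call an ordered coloured graph* good *if all its blocks are in $\mathcal S$.*

* **(G1)** *No good graph contains a monochromatic $F$.*
* **(G2)** *If $G$ is good and $G+e$ is legal, then some colour of $e$ makes $G+e$ good.*

*Proof.* First fix $q$. Take $n$ large and a minimal system $\mathcal C$ with labels $[n]$. By Ramsey's theorem, applied to subsets of each size up to $q$, there is a $q$-set $Z\subseteq[n]$ with the following property. For coloured graphs on subsets of $Z$, membership in $\mathcal C$ depends only on the ordered isomorphism type. Let $\mathcal S_q$ consist of the types of the rigid members of $\mathcal C$ on subsets of $Z$.

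Place an ordered graph $G$ with at most $q$ vertices on $Z$, preserving its order, and suppose it is good for $\mathcal S_q$. Corollary 9 gives $G\in\mathcal C$, so (G1) holds for $G$. For (G2), let $A$ be the block of $G+e$ containing $e$. By (B2) and Corollary 9, $A-e\in\mathcal C$. By (C3), some colour puts $A$ in $\mathcal C$, and then $G+e$ is good.

There are only countably many types. Choose a sequence $q\to\infty$ along which membership of each type in $\mathcal S_q$ stabilises, and let $\mathcal S$ be the limit. Each instance of (G1) or (G2) involves finitely many types, so it holds for $\mathcal S$. ∎

## 4. The random game: proof of Theorem 1

A random graph can have very large rigid subgraphs, which Painter will ignore. She fixes a class of rigid graphs, called *visible*, that includes the single edge. Suppose that for some $K\ge2$ the final board satisfies:

* **(V)** Every union of at most $K$ visible subgraphs is legal, and is visible if it is rigid.

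The *cells* of a subgraph $G$ of the board are the maximal visible subgraphs of $G$. By Lemma 6(a) and (V), they partition the edges of $G$ and pairwise share at most one vertex. Property (B2) holds for cells, with the same proof. Moreover:

* **(B4)** A union of at most $K$ cells has exactly those cells as its blocks.

Indeed, each of these cells lies in one block of the union. Every block is therefore a rigid union of at most $K$ cells. It is visible by (V), and so is a single cell by maximality.

*Proof of Theorem 1.* Theorem A gives $N_0\le n^{2-1/m^*+o(1)}$.

For the lower bound, take $\theta=1/m^*$ and $I=(0,\infty)$. Painter wins this legal game. Otherwise Builder would win on a finite vertex set while keeping $m<m^*$. There are finitely many graphs on that set, so he would win with some density restriction $d<m^*$. Let $\mathcal S$ be given by Theorem 10.

Let $N\ll n^{2-\theta}/\log n$, and put
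$$p=N\Big/\binom n2,\qquad L=\lceil\log n\rceil,\qquad K=\max(2,e(F)).$$
Any $j$ given edges all appear in the first $N$ steps with probability at most $p^j$. For $1\le j\le KL$ and $v\le2j$, the expected number of subgraphs with $v$ vertices and $j$ edges is at most
$$n^v\binom{2j^2}{j}p^j\le n^v(6jp)^j\le n^{v-\theta j}\eta^j,\qquad \eta=6KLpn^\theta=o(1).$$
Both $\sum_{j\ge1}2j\eta^j$ and $n^2\sum_{j>L}2j\eta^j$ tend to zero. So a.a.s. the final board has these two properties:

* every subgraph with at most $KL$ edges is legal;
* no rigid subgraph has more than $L$ and at most $KL$ edges.

Declare a rigid graph visible if it has at most $L$ edges. Then (V) holds.

Painter keeps every cell of the current board in $\mathcal S$, using the natural order on $[n]$. When $e$ arrives, let $A$ be its cell. All rigid subgraphs of $A$ are visible, so the blocks of $A-e$ are its cells. By (B2) they are cells of the previous board, so $A-e$ is good. By (G2), Painter can colour $e$ so that $A\in\mathcal S$. The other cells are unchanged.

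A monochromatic $F$ would lie in a union of at most $K$ cells. That union is good by (B4), contradicting (G1). ∎

This strategy succeeds for every ordering of the edges of the final random graph.

## 5. Rational densities: proof of Theorem 2

**Theorem 11.** *Let $\theta=a/b$ with $a,b$ positive integers, and let $I=[0,\infty)$ or $(0,\infty)$. There is $M=M(F,r,b)$ with the following property. If Painter wins the legal game, she still wins when Builder need only keep all subgraphs with at most $M$ edges legal.*

Define
$$s_{2b}=v(F)^2,\qquad s_{h-1}=(rs_h+2)^2\quad(1\le h\le2b),\qquad K=s_0,\qquad M=K^{2b}.$$
The *rank* of a rigid graph $A$ is $h(A)=b(2-\theta-\mu(A))$. It is a nonnegative integer, and is zero only for a single edge. It increases strictly under proper inclusion of rigid graphs. Legal rigid graphs have rank less than $2b$.

Declare a rigid graph $A$ visible if $h(A)<2b$ and $e(A)\le K^{h(A)}$. Then (V) holds for every board that Builder may produce. Indeed, a union of at most $K$ visible subgraphs has at most $M$ edges, so it is legal. If it is rigid, its rank $h$ is less than $2b$. If it also differs from each of those subgraphs, their ranks are at most $h-1$, so it has at most $K\cdot K^{h-1}$ edges.

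Let the board have vertex set $[n]$, and take a minimal system $\mathcal C$ with labels $[n]$. Painter will maintain a weaker invariant than membership of her cells in $\mathcal C$.

Let $G$ be a coloured subgraph of the board and let $U\subseteq V(G)$. A *model* of $(G,U)$ is a graph $G'\in\mathcal C$ that contains $G[U]$, with its colours and labels, and has the following property. For every $J'\subseteq G'$ there is $J\subseteq G$ with
$$V(J)\cap U=V(J')\cap U\quad\text{and}\quad\mu(J)\le\mu(J').\tag{4}$$
A model for $U$ is also a model for every subset of $U$. Call $G$ *$s$-safe* if $(G,U)$ has a model whenever $|U|\le s$.

**Lemma 12.** *If $s^2\le K$ and every cell of $G$ is $s^2$-safe, then $G$ is $s$-safe.*

*Proof.* Let $|U|\le s$, and let $A_1,\dots,A_t$ be the cells containing edges of $G[U]$. Then $t\le\binom s2\le K$. Let $U_i$ consist of the vertices of $A_i$ that lie in $U$ or in another $A_j$. Cells share at most one vertex, so $|U_i|\le s+t\le s^2$.

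Choose a model $A_i'$ of $(A_i,U_i)$. Rename its vertices outside $U_i$ so that they are new and belong to no other model. Put $W=U\cup\bigcup_iU_i$. For $Q\subseteq[t]$, write $G_Q=\bigcup_{i\in Q}A_i$ and $G'_Q=\bigcup_{i\in Q}A_i'$.

Given $J'\subseteq G'_Q$, apply (4) to each $J'\cap A_i'$ to obtain $J_i\subseteq A_i$, and put $J=\bigcup_{i\in Q}J_i$. Each vertex of $W$ lies in as many graphs $J_i$ as graphs $J'\cap A_i'$. In each of these two families, every other vertex and every edge occurs at most once. Hence
$$J\subseteq G_Q,\qquad V(J)\cap W=V(J')\cap W,\qquad\mu(J)\le\mu(J').\tag{5}$$

We show that $G'_Q\in\mathcal C$ by induction on $|Q|$. This is clear if $|Q|\le1$. Otherwise, by (B4) and (B3), there is $i\in Q$ such that $R=A_i\cap G_{Q\setminus\{i\}}$ is edgeless and closed in $G_{Q\setminus\{i\}}$. We also have $R=A_i'\cap G'_{Q\setminus\{i\}}$ and $V(R)\subseteq W$. For $J'\subseteq G'_{Q\setminus\{i\}}$, choose $J$ as in (5). Then
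$$\mu(J')\ge\mu(J)\ge\mu(J\cap R)=\mu(J'\cap R).$$
So $R$ is closed in $G'_{Q\setminus\{i\}}$, and Theorem 8 gives $G'_Q\in\mathcal C$.

Finally, add the missing vertices of $U$ to $G'_{[t]}$ as isolated vertices. By (5), the result is a model of $(G,U)$. ∎

**Lemma 13.** *If $A$ is legal and $A-e$ is $(rs+2)$-safe, then some colour of $e$ makes $A$ $s$-safe.*

*Proof.* Suppose that each colour $c$ fails on a set $U_c$ of size at most $s$. Let $U$ consist of the ends of $e$ and all the sets $U_c$. Let $G'$ be a model of $(A-e,U)$.

If $e\in E(G')$, give $e$ the colour it has there. Then $G'$ is a model of $(A,U)$.

Otherwise, consider $J'\subseteq G'+e$ containing $e$. Apply (4) to $J'-e$ to obtain $J\subseteq A-e$. This $J$ contains both ends of $e$, so $\mu(J')\ge\mu(J+e)\in I$. Thus $G'+e$ is legal and satisfies (4) with respect to $A$. By (C3), some colour of $e$ makes $G'+e$ a model of $(A,U)$.

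In both cases, for some colour $c$ we have a model for $U\supseteq U_c$, a contradiction. ∎

*Proof of Theorem 11.* Painter keeps every cell of rank $h$ $s_h$-safe. Suppose the cell $A$ of the new edge $e$ has rank $h$.

If $h=0$, then $A-e$ is edgeless and is its own model. If $h\ge1$, the cells of $A-e$ are old cells of rank at most $h-1$. They are $s_{h-1}$-safe, so Lemma 12 applies. In either case $A-e$ is $(rs_h+2)$-safe, and Lemma 13 provides a colour that maintains the invariant.

All cells are therefore always $v(F)^2$-safe. By Lemma 12 the board is $v(F)$-safe. Members of $\mathcal C$ contain no monochromatic $F$, so neither does the board. ∎

**Corollary 14.** *If Painter wins with a rational density restriction $d$, she also wins with some rational $d'>d$.*

*Proof.* Apply Theorem 11 with $\theta=1/d$ and $I=[0,\infty)$. Graphs with at most $M$ edges and no isolated vertices have only finitely many densities. Choose $d'$ so that none of these lies in $(d,d']$. ∎

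*Proof of Theorem 2.* By Corollary 14, Builder wins with density restriction $m^*$. Theorem A gives $N_0\le n^{2-1/m^*}$.

As in Section 4, Painter wins the legal game with $\theta=1/m^*$ and $I=(0,\infty)$. If $N\ll n^{2-\theta}$, each fixed graph with an edge and $\mu\le0$ has $o(1)$ expected copies. So a.a.s. all subgraphs with at most $M$ edges are legal, and Painter survives by Theorem 11. ∎

## 6. Computability: proof of Theorem 3

Fix a rational $d>0$, and call $G$ *sparse* if $m(G)\le d$. For a rational $d'>d$, define rigidity using $\theta=1/d'$. A sparse rigid graph $A$ satisfies
$$e(A)(1/d-1/d')\le\mu(A)<2.$$
So it has at most $L=\lceil2/(1/d-1/d')\rceil$ edges.

A *certificate* consists of such a $d'$ and a set $\mathcal S$ of types of ordered coloured sparse rigid graphs, subject to two conditions on graphs with at most $2Le(F)$ vertices: (G1) holds for sparse graphs, and (G2) holds whenever $G+e$ is sparse. Certificates are finite and can be checked in finite time.

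A certificate proves that Painter wins with restriction $d$. Indeed, a copy of $F$ lies in a union of at most $e(F)$ blocks, and (G2) concerns only the block of $e$. By (B1) and (B2), both conditions therefore hold for sparse graphs of every size, and Painter can keep the board good.

Conversely, suppose Painter wins with restriction $d$. Take $d'$ from Corollary 14 and apply Theorem 10 with $\theta=1/d'$ and $I=[0,\infty)$. The sparse members of the resulting $\mathcal S$ form a certificate.

Now run two searches in parallel. One looks for a certificate. The other solves the finite games on $1,2,3,\dots$ vertices, looking for a win for Builder. Exactly one search succeeds, and this decides the game. Binary search over $d$ then approximates $m^*$ to any precision. ∎

## 7. Applications: proof of Theorem 4

### Part (a)

Take $\theta=1/m_2(F)\le1$ and $I=[2-\theta,\infty)$. Then $F$ is legal. A rigid graph with more than one edge has $\mu<2-\theta$, so the blocks of $F$ are single edges.

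If Painter won, (G2) would put a single edge of some colour in $\mathcal S$. A copy of $F$ in that colour would be good, contradicting (G1). So Builder wins on a finite vertex set. Each of the finitely many legal graphs on that set has $m<m_2(F)$. Hence $m^*<m_2(F)$. ∎

### Part (b)

A *$w$-gadget* is a graph with two roots such that every nonempty subgraph has $\mu\ge1$, and every subgraph containing both roots has $\mu\ge2-w$.

**Lemma 15.** *Form $G$ from a graph $B$ by replacing each edge $f$ with a $w(f)$-gadget $\Gamma_f$ rooted at the ends of $f$. The gadgets are otherwise disjoint.*

*(i) If $J\subseteq G$ and $W=V(J)\cap V(B)$, then $\mu(J)\ge|W|-\sum_{f\in B[W]}w(f)$.*

*(ii) The blocks of $G$ are the blocks of the gadgets, provided that every $W\subseteq V(B)$ spanning an edge satisfies*
$$\sum_{f\in B[W]}w(f)-\max_{f\in B[W]}w(f)\le|W|-2.\tag{6}$$

*Proof.* Put $w'(f)=|W\cap f|-\mu(J\cap\Gamma_f)$, so that $\mu(J)=|W|-\sum_fw'(f)$. We have $w'(f)\le w(f)$ if $f\subseteq W$, and $w'(f)\le0$ otherwise. This proves (i).

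For (ii), let $J$ be rigid. If $W$ spans an edge of $B$, choose $f\in B[W]$ maximising $w'$. The left side of (6) is nondecreasing in each weight, so
$$\mu(J)\ge2-w'(f)=\mu(J\cap\Gamma_f).$$
If $W$ spans no edge of $B$, choose $f$ such that $J\cap\Gamma_f$ has an edge. Then $\mu(J)\ge|W|-w'(f)\ge\mu(J\cap\Gamma_f)$. In both cases $J\cap\Gamma_f$ has at least two vertices, so rigidity forces $J\subseteq\Gamma_f$. ∎

Put $t_j=1/\bar m(F,j)$ and $\tau=1/m_2(F)$. Take $\theta=t_r$ and $I=[0,\infty)$. By (1) and Theorem A, it suffices to show that Builder wins this legal game.

**Inequalities.** We have
$$\tau\le t_r\le\dots\le t_1\le\min(1,2\tau).$$
Monotonicity follows by taking $H=K_2$ in the definition of $\bar m$. The bound $t_j\ge\tau$ follows by induction from $\tau\le1$ and $\tau e(H)\le v(H)-2+\tau$. The last bound holds because $F$ has a cycle and $(e(H)-1)/(v(H)-2)\le2e(H)/v(H)$ whenever $v(H)\ge3$. In particular,
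$$t_1-\theta\le\tau\le\theta.\tag{7}$$

**Gadgets.** Put $w_j=t_{r+1-j}$. We construct $w_j$-gadgets $\Gamma_j$ for $1\le j\le r$, starting with a single edge $\Gamma_1$. Let $e=xy$ be as in (2).

For $j<r$, let $B_j$ consist of copies $F_1,\dots,F_j$ of $F-e$ that share only $x$ and $y$. Form $\Delta_j$ by replacing every edge of $F_i$ with $\Gamma_i$, for each $i\le j$. Put $\Gamma_{j+1}=\Delta_j+xy$. Both graphs are rooted at $x,y$.

We check (6) for $B_j$. Given $W$, let $W_i=W\cap V(F_i)$ and $e_i=e(F_i[W_i])$.

If $x,y\in W$, the definition of $\bar m$ gives $w_i(e_i+1)\le|W_i|-2+w_{i+1}$. Summing over $i$,
$$\sum_{i\le j}w_ie_i\le|W|-2+w_{j+1}-\theta.\tag{8}$$
By (7), $w_{j+1}-\theta\le\theta$. Every weight is at least $\theta$, so (6) follows.

Suppose instead that $W$ contains at most one of $x,y$. Since $w_i\le t_2$, condition (2) gives $w_i(e_i-1)\le|W_i|-2$ whenever $e_i\ge1$. As $w_i\le1$, it also gives $w_ie_i\le|W_i|-1$. Use the first bound for the largest $i$ with $e_i\ge1$, and the second for the other such $i$. Summing gives (6).

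So the blocks of $\Delta_j$ are those of its constituent gadgets. By Lemma 6(b), every nonempty subgraph of $\Delta_j$ has $\mu\ge1$. By (8) and Lemma 15(i), $\Delta_j$ is a $(w_{j+1}-\theta)$-gadget. Since $w_{j+1}\le1$, it follows that $\Gamma_{j+1}$ is a $w_{j+1}$-gadget. In particular it is legal.

**Colours.** Order each gadget with its roots first. In every replacement, put the vertices of the base graph first, and make each inserted gadget order-isomorphic to its original.

Suppose Painter wins, and take $\mathcal S$ from Theorem 10. We find good colourings of $\Gamma_1,\dots,\Gamma_r$ whose root edges have distinct colours $c_1,\dots,c_r$. For $\Gamma_1$, use (G2). Given such colourings of $\Gamma_1,\dots,\Gamma_j$, the inherited colouring of $\Delta_j$ is good. In it, each $F_i$ is monochromatic in colour $c_i$. By (G2) this colouring extends to a good colouring of $\Gamma_{j+1}$. By (G1), the colour of $xy$ is none of $c_1,\dots,c_j$.

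Finally, replace each edge of $F$ with the coloured gadget $\Delta_{r-1}$. Its weight $t_1-\theta$ is at most $\tau$, so (6) holds and the resulting graph is good. Adding back all edges of $F$ turns these gadgets into copies of $\Gamma_r$. The graph remains legal by Lemma 15(i), since $w_r=1/m(F)$.

By (G2), we can add these edges one at a time while staying good. By (G1), none of them receives a colour among $c_1,\dots,c_{r-1}$. They therefore form a monochromatic $F$ in a good graph, contradicting (G1). So Builder wins. ∎
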